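\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\gen}{\mathcal L}
\newcommand{\tn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
 \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}

\title[A short proof for the tagged particle with long jumps]
{A short proof of the invariance principle for the tagged particle
in asymmetric exclusion with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{exclusion process; long jumps; tagged particle; time reversal; stable limits}

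\begin{document}

\begin{abstract}
We derive Zhao's law of large numbers and invariance principle for a tagged particle in the stationary asymmetric exclusion process with long jumps from a single elementary occupation time estimate. We then extend the invariance principle to the remaining case $d=1$, $3/2\le\alpha\le2$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{tagged particle} in the exclusion process is expected to behave on large scales like a random walk with modified rates. The question goes back to Spitzer \cite{spitzer}, and much is known for finite range jumps in equilibrium. The law of large numbers is due to Saada \cite{saada}. Brownian limits were obtained by Kipnis and Varadhan \cite{kv} for symmetric rates, apart from the subdiffusive case found by Arratia \cite{arratia}, and by Varadhan \cite{varadhan} for mean zero rates. For rates with a drift, Gaussian limits were obtained by Kipnis \cite{kipnis86} for nearest neighbor jumps on $\Z$ and by Sethuraman, Varadhan and Yau \cite{svy} for $d\ge3$. In the other cases with a drift, Sethuraman \cite{s06} proved diffusive bounds on the variance.

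When jumps by $z\in\Z^d$ have rate of order $\|z\|^{-d-\alpha}$ with $\alpha<2$, the limit is a stable process. This was shown by Jara \cite{jara} for symmetric rates. Zhao \cite{zhao} treated asymmetric rates. He proved a law of large numbers, and an invariance principle for $d=1$, $\alpha<3/2$ and for $d\ge2$, $\alpha\le2$. His proof identifies the limit separately in five regimes and proves tightness in four. It uses the Kipnis--Varadhan inequality, the orthogonal expansion and transience estimates of \cite{svy}, two comparison lemmas for $H_{-1}$ norms adapted from \cite{s06}, and the occupation time asymptotics of Bernardin, Gon\c calves and Sethuraman \cite{bgs}.

We prove both of Zhao's results (Theorems \ref{thm:lln} and \ref{thm:ip}) without any of these tools. Apart from the construction of the process, we need only elementary martingale theory and Aldous' criterion. With one further lemma we also obtain the invariance principle for $d=1$, $3/2\le\alpha\le2$ (Theorem \ref{thm:new}). That case is listed as open in \cite{zhao}, and we know of no later treatment of it.

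Like \cite{jara,zhao}, we start from the exponential martingale of the tagged particle, and like \cite{zhao} we reduce the problem to occupation times of the environment seen from that particle. Three observations shorten the rest. First, counting the jumps between two sites forward and backward in time writes the difference of their occupation times as a difference of martingales. The jumps of the tagged particle do not enter this identity. Second, moving a half-axis by one step identifies $\Z^d\setminus\{0\}$ with $\Z^d$, so the resolvent of the free random walk can be used directly. These two observations give one estimate, Lemma \ref{lem:occ}, valid for all $d$ and $\alpha$. Third, if the exponential martingale is started at a stopping time, then one computation gives the law of large numbers, the finite dimensional limits and tightness. The different regimes appear only in the evaluation of deterministic sums and integrals.

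Several of the ideas are borrowed. Forward and backward martingales originate with Lyons and Zheng \cite{lz} and were used for asymmetric exclusion in \cite{svy}. Reversed jump counts appear in \cite{s06,s07}. The use of the random walk resolvent for occupation times goes back to Kipnis \cite{kipnis87}; see also \cite{bgs}. Proposition \ref{prop} is an instance of the method of characteristics \cite[Chapter VIII]{js}, although we prove it directly. The test function used for Theorem \ref{thm:new} is the one that Sethuraman \cite{s07} used for the zero-range process.

Section \ref{sec:results} contains the statements. In Section \ref{sec:lln} we prove the martingale criterion and the occupation time estimate, and deduce the law of large numbers. Sections \ref{sec:ip} and \ref{sec:tight} give the finite dimensional convergence and the tightness in Theorem \ref{thm:ip}. Section \ref{sec:new} proves Theorem \ref{thm:new} and is not needed for Zhao's results. The time reversal argument is in Appendix \ref{sec:tools}.

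\section{Notation and Results}\label{sec:results}

Fix $d\ge1$, $\alpha>0$ and $\rho\in(0,1)$. Write $\Z^d_\star=\Z^d\setminus\{0\}$, let $\|\cdot\|$ be the Euclidean norm, and let $e_1$ be the first coordinate vector. For $z\in\R^d\setminus\{0\}$ put
\[
s(z)=\|z\|^{-d-\alpha},\qquad
p(z)=s(z)\big[2\cdot\mathbf 1_{\{z_1>0\}}+\mathbf 1_{\{z_1=0\}}\big],
\]
and put $s(0)=p(0)=0$. Thus $p(z)+p(-z)=2s(z)$.

In the exclusion process $\{\eta_t\}$ on $\{0,1\}^{\Z^d}$, a particle at $x$ jumps to $y$ at rate $p(y-x)$ if $y$ is empty. We tag a particle that starts at the origin and call its position $X_t$. The \emph{environment process} $\xi_t(z)=\eta_t(X_t+z)$, $z\in\Z^d_\star$, has generator
\[
\gen f(\xi)=\sum_{x,y\in\Z^d_\star}p(y-x)\xi(x)(1-\xi(y))[f(\xi^{x,y})-f(\xi)]
+\sum_{z\in\Z^d_\star}p(z)(1-\xi(z))[f(\theta_z\xi)-f(\xi)].
\]
Here $\xi^{x,y}$ is $\xi$ with the values at $x$ and $y$ exchanged, $(\theta_z\xi)(x)=\xi(x+z)$ for $x\ne-z$, and $(\theta_z\xi)(-z)=0$. Throughout, $\xi_0$ has law $\nu_\rho^\star$, the Bernoulli product measure of density $\rho$ on $\Z^d_\star$. The process $\{\xi_t\}$ is then stationary (see \cite{liggett} or Appendix \ref{sec:tools}). We write $\P$ and $\E$ for the process, $E$ for expectation under $\nu_\rho^\star$, and $\bar\xi(z)=\xi(z)-\rho$.

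\begin{theorem}[Law of large numbers, \cite{zhao}]\label{thm:lln}
For each $t\ge0$, the following limits hold in probability as $N\to\infty$.
\begin{enumerate}[(i)]
\item If $\alpha=1$, then $N^{-1}X_{tN/\log N}\to t(1-\rho)v_de_1$, where
$v_d=\lim_N(\log N)^{-1}\sum_{\|z\|\le N}z_1p(z)$.
\item If $\alpha>1$, then $N^{-1}X_{tN}\to t(1-\rho)m$, where $m=\sum_zzp(z)$.
\end{enumerate}
\end{theorem}

Now let $\alpha\le2$. Let $\chi_\alpha(u)$ equal $0$ if $\alpha<1$, $\mathbf 1_{\{\|u\|\le1\}}$ if $\alpha=1$, and $1$ if $\alpha>1$. The time scale and the centering are
\begin{equation}\label{scales}
\gamma_N=\begin{cases}N^\alpha,&\alpha<2,\\ N^2/\log N,&\alpha=2,\end{cases}
\qquad c_N=\sum_zzp(z)\chi_\alpha(z/N),
\end{equation}
and the rescaled position is
\begin{equation}\label{Z}
Z^N_t=N^{-1}\big(X_{t\gamma_N}-t\gamma_N(1-\rho)c_N\big).
\end{equation}
Let $Y$ be the L\'evy process such that $Y_t$ has characteristic function $a\mapsto e^{t(1-\rho)\Phi(a)}$, where
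\begin{equation}\label{Phi}
\Phi(a)=\begin{cases}
\displaystyle\int_{\R^d}\big(e^{ia\cdot u}-1-i(a\cdot u)\chi_\alpha(u)\big)p(u)\,du,&\alpha<2,\\[2mm]
-\frac12\,a\cdot Da,&\alpha=2,
\end{cases}
\end{equation}
and $D_{jk}=\lim_N(\log N)^{-1}\sum_{\|z\|\le N}z_jz_kp(z)$.

\begin{theorem}[Invariance principle, \cite{zhao}]\label{thm:ip}
Suppose that $d=1$ and $0<\alpha<3/2$, or that $d\ge2$ and $0<\alpha\le2$. Then, for every $T>0$, $Z^N$ converges in law to $Y$ in the Skorohod space $D([0,T],\R^d)$.
\end{theorem}

\begin{theorem}\label{thm:new}
The same conclusion holds for $d=1$ and $3/2\le\alpha\le2$.
\end{theorem}

\begin{remark}
Our comparisons are with the arXiv version of \cite{zhao}. Its statements omit the factor $t(1-\rho)$ in Theorem \ref{thm:lln}(i), and the factor $2$ that $p(u)$ carries on $\{u_1>0\}$ in \eqref{Phi}. These are misprints: the computations there lead to the constants above.
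\end{remark}

\section{Law of large numbers}\label{sec:lln}

Constants $c,C>0$ may change between lines. They depend only on $d,\alpha,\rho$ and on the vector $a$ and the horizon $T$ under consideration. For a bounded function $V$ of the environment, define the seminorm
\[
\tn{V}_t=\E\Big[\sup_{0\le r\le t}\Big|\int_0^rV(\xi_u)\,du\Big|^2\Big]^{1/2}.
\]
Stationarity gives
\begin{equation}\label{static}
\tn V_t\le t\,E[V^2]^{1/2}.
\end{equation}

All three theorems follow from the next proposition. In it, $\gamma_N>0$ and $c_N\in\R^d$ are arbitrary, $Z^N$ is given by \eqref{Z}, and $\mathcal F^N_t$ is the usual filtration of $(X_{t\gamma_N},\xi_{t\gamma_N})$. Put
\[
\Phi_N(a)=\gamma_N\Big\{\sum_zp(z)\big(e^{ia\cdot z/N}-1\big)-\frac{ia\cdot c_N}N\Big\},
\qquad
\varepsilon_N(T)=\sum_{z\ne0}p(z)\Big(1\wedge\frac{\|z\|}N\Big)\tn{\bar\xi(z)}_{T\gamma_N}.
\]

\begin{proposition}\label{prop}
Assume that $\Phi_N(a)$ has a finite limit $\Phi_\infty(a)$, and that $\varepsilon_N(T)\to0$ for every $T$. Let $\tau_N$ be uniformly bounded $\mathcal F^N$-stopping times, and let $\delta_N\ge0$ be constants converging to $\delta<\infty$. Then
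\[
\E\Big[\exp\big\{ia\cdot(Z^N_{\tau_N+\delta_N}-Z^N_{\tau_N})\big\}\,\Big|\,\mathcal F^N_{\tau_N}\Big]
\longrightarrow e^{\delta(1-\rho)\Phi_\infty(a)}\qquad\text{in }L^1(\P).
\]
\end{proposition}

\begin{proof}
Let
\[
\Lambda_t=t(1-\rho)\Phi_N(a)-\sum_{z\ne0}p(z)\big(e^{ia\cdot z/N}-1\big)\int_0^{t\gamma_N}\bar\xi_u(z)\,du.
\]
Since $X$ jumps by $z$ at rate $p(z)(1-\xi_u(z))$ and $\sum_zp(z)<\infty$, the process
\[
e^{ia\cdot Z^N_t-\Lambda_t}
=\exp\Big\{\frac{ia\cdot X_{t\gamma_N}}N-\sum_{z\ne0}p(z)\big(e^{ia\cdot z/N}-1\big)\int_0^{t\gamma_N}(1-\xi_u(z))\,du\Big\}
\]
is a martingale, bounded on bounded time intervals. Write $\Delta$ for increments between $\tau_N$ and $\tau_N+\delta_N$, and put $\lambda=\delta(1-\rho)\Phi_\infty(a)$. Optional stopping gives $\E[e^{ia\cdot\Delta Z^N-\Delta\Lambda}\mid\mathcal F^N_{\tau_N}]=1$. Multiplying this by $e^\lambda$, we get
\begin{equation}\label{stop}
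\E\Big|\E\big[e^{ia\cdot\Delta Z^N}\mid\mathcal F^N_{\tau_N}\big]-e^\lambda\Big|
\le\E\big|1-e^{\lambda-\Delta\Lambda}\big|.
\end{equation}
By the definition of $\Lambda$,
\[
\E\sup_{t\le T}|\Lambda_t-t(1-\rho)\Phi_N(a)|\le C\varepsilon_N(T),
\]
so $\Delta\Lambda\to\lambda$ in probability. Moreover,
\[
\frac d{dt}\operatorname{Re}\Lambda_t=-\gamma_N\sum_{z\ne0}p(z)\big(1-\cos(a\cdot z/N)\big)\big(1-\xi_{t\gamma_N}(z)\big)\in[\operatorname{Re}\Phi_N(a),0].
\]
Hence $|e^{\lambda-\Delta\Lambda}|$ is bounded uniformly in $N$, and the right side of \eqref{stop} tends to zero.
\end{proof}

To control $\varepsilon_N$ we use the random walk on $\Z^d$ with jump rates $s(\cdot)$. Let $P_r(x,y)$ be its transition function. By Fourier inversion,
\[
G(t):=\int_0^\infty e^{-r/t}P_r(0,0)\,dr=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{dk}{t^{-1}+\psi(k)},
\qquad\psi(k)=\sum_xs(x)\big(1-\cos(k\cdot x)\big).
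\]

\begin{lemma}\label{lem:occ}
For all $t>0$ and $z\in\Z^d_\star$, we have $\tn{\bar\xi(z)}_t^2\le Ct\,G(t)$.
\end{lemma}

\begin{proof}
Let $\iota x=x+e_1$ for $x\in\{0,e_1,2e_1,\dots\}$, and let $\iota x=x$ otherwise. Then $\iota$ is a bijection from $\Z^d$ to $\Z^d_\star$, and $\|\iota y-\iota x\|\le2\|y-x\|$. In particular,
\begin{equation}\label{iota}
s(\iota y-\iota x)\ge2^{-d-\alpha}s(y-x).
\end{equation}
Let $w=\iota^{-1}z$ and $g(x)=\int_0^\infty e^{-r/t}P_r(w,x)\,dr$. The function $g$ is summable, $g(w)=G(t)$, and
\[
t^{-1}g(x)+\sum_ys(y-x)\big(g(x)-g(y)\big)=\mathbf 1_{\{x=w\}}.
\]
Multiply by a bounded function $\zeta(x)$ and sum over $x$. This gives
\begin{equation}\label{parts}
\zeta(w)=\frac1t\sum_xg(x)\zeta(x)+\sum_{\{x,y\}}s(y-x)\big(g(x)-g(y)\big)\big(\zeta(x)-\zeta(y)\big),
\end{equation}
where the last sum is over unordered pairs.

Take $\zeta(x)=\bar\xi(\iota x)$. These variables are independent and centered, and $\zeta(w)=\bar\xi(z)$. Apply \eqref{static} to the first term of \eqref{parts}. To the second apply Lemma \ref{lem:fb}, with the constant weights $\phi_{\iota x,\iota y}=s(y-x)(g(x)-g(y))$, and then \eqref{iota}. The result is
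\[
\tn{\bar\xi(z)}_t^2\le Ct\Big\{\frac1t\sum_xg(x)^2+\sum_{\{x,y\}}s(y-x)\big(g(x)-g(y)\big)^2\Big\}.
\]
By \eqref{parts} with $\zeta=g$, the expression in braces equals $g(w)=G(t)$.
\end{proof}

The lemma gives
\begin{equation}\label{eps}
\varepsilon_N(T)^2\le Cb_N^2\,\gamma_N\,G(T\gamma_N),\qquad
b_N:=\sum_zp(z)\Big(1\wedge\frac{\|z\|}N\Big)\le
\begin{cases}CN^{-\alpha},&\alpha<1,\\ CN^{-1}\log N,&\alpha=1,\\ CN^{-1},&\alpha>1.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lln}]
Take $c_N=0$. If $\alpha>1$, take $\gamma_N=N$; then $\Phi_N(a)\to ia\cdot m$ by dominated convergence. If $\alpha=1$, take $\gamma_N=N/\log N$. Expanding the exponential to first order for $\|z\|\le N$, and bounding it by one for $\|z\|>N$, gives
\[
\Phi_N(a)=\frac1{\log N}\Big\{i\sum_{\|z\|\le N}(a\cdot z)p(z)+O(1)\Big\}\longrightarrow iv_d\,a\cdot e_1,
\]
because $p$ is even in each of $z_2,\dots,z_d$.

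In both cases $b_N\le C/\gamma_N$, so $\varepsilon_N(T)^2\le CG(T\gamma_N)/\gamma_N$. This tends to zero, since $\psi>0$ almost everywhere and therefore $G(t)/t=(2\pi)^{-d}\int(1+t\psi)^{-1}dk\to0$. Proposition \ref{prop} with $\tau_N=0$ and $\delta_N=t$ shows that the characteristic function of $Z^N_t$ converges to that of the asserted constant.
\end{proof}

\section{Invariance Principle}\label{sec:ip}

From now on $\gamma_N$ and $c_N$ are given by \eqref{scales}. We check the two hypotheses of Proposition \ref{prop}, with $\Phi_\infty=\Phi$. Once this is done, fix $0=t_0<\dots<t_n$ and apply the proposition with $\tau_N=t_{j-1}$ and $\delta_N=t_j-t_{j-1}$, successively for $j=n,\dots,1$. We obtain
\[
\E\Big[\prod_{j=1}^ne^{ia_j\cdot(Z^N_{t_j}-Z^N_{t_{j-1}})}\Big]\longrightarrow
\prod_{j=1}^ne^{(t_j-t_{j-1})(1-\rho)\Phi(a_j)},\qquad a_1,\dots,a_n\in\R^d.
\]
Thus the finite dimensional distributions of $Z^N$ converge to those of $Y$.

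\subsection{Convergence of $\Phi_N$}\label{sub:Phi}
This step holds for all $d\ge1$ and $0<\alpha\le2$. If $\alpha<2$, homogeneity of $p$ gives $\Phi_N(a)=N^{-d}\sum_{z\ne0}f(z/N)$, where $f$ is the integrand in \eqref{Phi}. The function $f$ is continuous almost everywhere, and $|f(u)|\le C\|u\|^{-d}\min\{\|u\|^\kappa,\|u\|^{-\kappa}\}$ for some $\kappa\in(0,1]$. This majorant is integrable and radially nonincreasing, so the Riemann sums converge to $\Phi(a)$.

If $\alpha=2$, expand the exponential to second order for $\|z\|\le N$. Since $\sum_{\|z\|\le N}\|z\|^3p(z)\le CN$ and $\sum_{\|z\|>N}\|z\|p(z)\le C/N$,
\[
\Phi_N(a)=\frac1{\log N}\Big\{-\frac12\sum_{\|z\|\le N}(a\cdot z)^2p(z)+O(1)\Big\}\longrightarrow\Phi(a).
\]

\subsection{Convergence of $\varepsilon_N$}
Let $\omega(r)=r^\alpha$ if $\alpha<2$, and $\omega(r)=r^2\log(e/r)$ if $\alpha=2$. For $0<\|k\|\le1$, the symmetries of the lattice give
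\[
\psi(k)\ge\frac14\sum_{\|x\|\le1/\|k\|}(k\cdot x)^2s(x)
=\frac{\|k\|^2}{4d}\sum_{0<\|x\|\le1/\|k\|}\|x\|^{2-d-\alpha}\ge c\,\omega(\|k\|).
\]
On the rest of $[-\pi,\pi]^d$, the nearest neighbor terms alone give $\psi\ge c$. Bounding the integrand of $G(t)$ by $t$ on $\{\|k\|\le t^{-1/\alpha}\}$, we find for $t\ge1$ that
\[
G(t)\le C\Big(1+t^{1-d/\alpha}+\int_{t^{-1/\alpha}}^1\frac{r^{d-1}}{\omega(r)}\,dr\Big).
\]
Together with \eqref{eps}, this gives the following upper bounds, up to constants, for large $t$ and $N$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
 & G(t) & \varepsilon_N(T)^2\\ \hline
0<\alpha<1 & 1 & N^{-\alpha}\\
\alpha=1 & \log t & N^{-1}(\log N)^3\\
d=1,\ 1<\alpha<3/2 & t^{1-1/\alpha} & N^{2\alpha-3}\\
d\ge2,\ 1<\alpha<2 & 1 & N^{\alpha-2}\\
d\ge2,\ \alpha=2 & \log\log t & \log\log N/\log N
\end{array}
\]
Hence $\varepsilon_N(T)\to0$ in every case of Theorem \ref{thm:ip}.

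\section{Tightness}\label{sec:tight}

We use Aldous' criterion \cite{aldous} in the following form \cite[Theorems 16.10 and 16.11]{kallenberg}. Suppose that $Z^N$ and $Y$ are c\`adl\`ag and that the finite dimensional distributions of $Z^N$ converge to those of $Y$. Suppose also that
\begin{equation}\label{aldous}
Z^N_{\tau_N+\delta_N}-Z^N_{\tau_N}\longrightarrow0\quad\text{in probability}
\end{equation}
for all uniformly bounded stopping times $\tau_N$ and all positive constants $\delta_N\to0$. Then $Z^N$ converges in law to $Y$ in $D([0,\infty),\R^d)$.

By Proposition \ref{prop} with $\delta=0$, the characteristic function of the increment in \eqref{aldous} tends to $1$ at every $a$. So \eqref{aldous} holds. Since $Y$ is almost surely continuous at $T$, the convergence also holds in $D([0,T],\R^d)$. This completes the proof of Theorem \ref{thm:ip}. \qed

\section{The case $d=1$ and $3/2\le\alpha\le2$}\label{sec:new}

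Here $p(z)=2z^{-1-\alpha}$ for $z\ge1$, and $p(z)=0$ otherwise. Lemma \ref{lem:occ} makes no use of the drift, and it is too weak in this range. We replace it by the following estimate, in which
\[
S_t=\sum_{z\ge1}zp(z)\min\{\sqrt{tz},\,t\}.
\]

\begin{lemma}\label{lem:drift}
For $t\ge3$, we have $\sum_{z\ge1}zp(z)\tn{\bar\xi(z)}_t\le C\big(S_t+\sqrt t\,(\log t)^{1/4}\big)$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:new}]
We have $S_t\le C\sqrt t\log t$ for $\alpha\ge3/2$, and $S_t\le C\sqrt t$ for $\alpha=2$. Lemma \ref{lem:drift} with $t=T\gamma_N$ therefore gives $\varepsilon_N(T)\le CN^{\alpha/2-1}\log N$ if $\alpha<2$, and $\varepsilon_N(T)\le C(\log N)^{-1/4}$ if $\alpha=2$. With Subsection \ref{sub:Phi}, this verifies the hypotheses of Proposition \ref{prop}. Finite dimensional convergence and tightness follow as in Sections \ref{sec:ip} and \ref{sec:tight}.
\end{proof}

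\begin{proof}[Proof of Lemma \ref{lem:drift}]
\emph{Step 1: exchanging two sites.} Let $U$ be a local function with values in $[0,1]$, and let $x,y\in\Z_\star$. We claim that
\begin{equation}\label{swap}
\tn{U(\xi^{x,y})-U(\xi)}_t\le C\min\{\sqrt{t|x-y|},\,t\}.
\end{equation}
The bound by $t$ follows from \eqref{static}. For the other, write the exchange of $x$ and $y$ as a composition $\sigma_1\circ\dots\circ\sigma_n$ of exchanges across bonds joining consecutive sites of $\Z_\star$. This uses at most $|x-y|$ bonds, each of length at most $2$ and each at most twice. With $U_j=U\circ\sigma_1\circ\dots\circ\sigma_{j-1}$,
\[
U(\xi^{x,y})-U(\xi)=\sum_{j=1}^n\big[U_j(\sigma_j\xi)-U_j(\xi)\big].
\]
If $\sigma_j$ exchanges $x'$ and $y'$, the $j$th term equals $\phi(\xi)(\xi(x')-\xi(y'))$, where
\[
\phi(\xi)=[U_j(\sigma_j\xi)-U_j(\xi)](\xi(x')-\xi(y')).
\]
This $\phi$ is invariant under $\sigma_j$ and bounded by $1$. After collecting the terms on each bond, Lemma \ref{lem:fb} gives \eqref{swap}.

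\emph{Step 2: a test function.} Put $\ell=t/\sqrt{\log t}\ge2$ and $q=1-1/\ell$. Following \cite{s07}, let
\[
h(x)=q^x\mathbf 1_{\{x\ge1\}},\qquad F(\xi)=\sum_{x\ge1}h(x)\bar\xi(x).
\]
As $h$ is summable, $F$ is in the domain of $\gen$. A jump from $x$ to $x+z$ changes $F$ by $h(x+z)-h(x)$. A jump of the tagged particle by $z$ requires $\xi(z)=0$, and changes $F$ by $-\sum_{x>-z,\,x\ne0}(h(x+z)-h(x))\xi(x+z)$. Hence
\begin{equation}\label{LF}
\gen F=\sum_{z\ge1}p(z)\sum_{x>-z,\ x\ne0}\big(h(x+z)-h(x)\big)W_{x,z},
\end{equation}
where
\[
W_{x,z}=\xi(x)(1-\xi(x+z))-\xi(x+z)(1-\xi(z)).
\]

We have $\sum_x|h(x+z)-h(x)|\le2z$ and $|W_{x,z}|\le1$. Also $|E[FW_{x,z}]|\le3$, because $W_{x,z}$ depends on at most three sites. Thus $|\gen F|\le2m$ and $|E[F\gen F]|\le6m$. The martingale $M_r=F(\xi_r)-F(\xi_0)-\int_0^r\gen F(\xi_u)\,du$ therefore satisfies $\E M_t^2=-2tE[F\gen F]\le Ct$.

Since $\sum_xh(x)^2\le\ell$, Hoeffding's inequality gives $\nu_\rho^\star(|F|>v)\le2e^{-2v^2/\ell}$. A union bound over the integers $n\in[0,t]$ then gives $\E\max_nF(\xi_n)^2\le C\ell\log t$. Between consecutive integer times, the integral of $\gen F$ varies by at most $2m$. With Doob's inequality for $M$, we obtain
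\begin{equation}\label{LFbound}
\tn{\gen F}_t\le C\big(\sqrt t+\sqrt{\ell\log t}\big)\le C\sqrt t\,(\log t)^{1/4}.
\end{equation}

\emph{Step 3: extracting the occupation variables.} Separating $x<0$ from $x>0$ in \eqref{LF} gives $\gen F=J-\sum_{z\ge1}w_zA_z$, where
\[
J=\sum_{z\ge1}p(z)\sum_{-z<x<0}q^{x+z}W_{x,z},\qquad
w_z=p(z)(q+\dots+q^z),\qquad
A_z=(1-q)\sum_{x\ge1}q^{x-1}W_{x,z}.
\]
For $-z<x<0$, the sites $x<x+z<z$ are distinct. Exchanging the sites $x+z$ and $z$, and then $x$ and $x+z$, turns the first product in $W_{x,z}$ into the second. Both exchanges have length at most $z$, so \eqref{swap} gives $\tn J_t\le CS_t$.

For $x\ge1$, write
\[
W_{x,z}-\rho\bar\xi(z)=\big[\xi(x)(1-\xi(x+z))-\rho(1-\rho)\big]-\bar\xi(x+z)(1-\xi(z)).
\]
Fix $z$ and let $x$ vary. The terms in brackets are centered, and each is independent of all but at most two of the others. The terms $\bar\xi(x+z)(1-\xi(z))$ are pairwise orthogonal. The weights $(1-q)q^{x-1}$ sum to $1$, and their squares sum to at most $1/\ell$. Hence $E[(A_z-\rho\bar\xi(z))^2]\le C/\ell$, and by \eqref{static},
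\[
\tn{A_z-\rho\bar\xi(z)}_t\le Ct/\sqrt\ell=C\sqrt t\,(\log t)^{1/4}.
\]
Since $0\le w_z\le zp(z)$, these bounds and \eqref{LFbound} give
\begin{equation}\label{weighted}
\tn{\textstyle\sum_zw_z\bar\xi(z)}_t\le C\big(S_t+\sqrt t\,(\log t)^{1/4}\big).
\end{equation}

Finally, \eqref{swap} with $U(\xi)=\xi(1)$ gives
\begin{equation}\label{compare}
\sum_{z\ge1}zp(z)\tn{\bar\xi(z)-\bar\xi(1)}_t\le CS_t.
\end{equation}
We may therefore replace every $\bar\xi(z)$ in \eqref{weighted} by $\bar\xi(1)$. As $\sum_zw_z\ge w_1=2q\ge1$, the bound in \eqref{weighted} also holds for $\tn{\bar\xi(1)}_t$. A second use of \eqref{compare} proves the lemma.
\end{proof}

\appendix

\section{Tools}\label{sec:tools}

\subsection{Time reversal}
Let $\gen^*$ be the environment generator for the kernel $p(-\,\cdot)$. It is standard that $\nu_\rho^\star$ is invariant and that the stationary process reversed in time has generator $\gen^*$; see \cite[Section 1]{s06} for finite range kernels. We recall the argument, which needs only $\sum_zp(z)<\infty$.

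Local functions are a core for the exchange part of each generator \cite[Theorem I.3.9]{liggett}. The shift part is a bounded operator, so they are also a core for $\gen$ and $\gen^*$. For local $f$ and $g$, the function $n(x)=E[fg\,\bar\xi(x)]$ has finite support. The changes of variables $\xi\mapsto\xi^{x,y}$ and $\xi\mapsto\theta_z\xi$ give
\[
E[g\,\gen f-f\,\gen^*g]=\sum_{x,y\ne0}p(y-x)\big(n(y)-n(x)\big)+\sum_{z\ne0}\big(p(z)-p(-z)\big)n(z)=0.
\]
So the two semigroups are adjoint with respect to $\nu_\rho^\star$, which proves both assertions.

\subsection{Forward and backward jump counts}

\begin{lemma}\label{lem:fb}
Let $B$ be a set of pairs $(x,y)$ of distinct sites of $\Z^d_\star$ that never contains both $(x,y)$ and $(y,x)$. For $(x,y)\in B$, let $\phi_{x,y}$ be a real local function with $\phi_{x,y}(\xi^{x,y})=\phi_{x,y}(\xi)$, and assume that $\sum_B\|\phi_{x,y}\|_\infty<\infty$. Then $V=\sum_B\phi_{x,y}(\xi)(\xi(x)-\xi(y))$ satisfies
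\[
\tn V_t^2\le25\,t\sum_B\frac{\|\phi_{x,y}\|_\infty^2}{s(y-x)}.
\]
\end{lemma}

\begin{proof}
The series for $V$ converges uniformly, so we may assume that $B$ is finite. We may also assume that $p(y-x)\ge s(y-x)$ on $B$, by reversing a pair and changing the sign of its weight when necessary. Put $\sigma^2=t\sum_B\|\phi_{x,y}\|_\infty^2/s(y-x)$.

For $(x,y)\in B$, give each jump of an environment particle from $x$ to $y$ the weight $\phi_{x,y}(\xi)/p(y-x)$. This weight has the same value just before and just after the jump. Let $K_r$ be the total weight of such jumps up to time $r$. It is a function of the path of $\xi$, since almost surely every jump of the tagged particle changes infinitely many coordinates. The compensated count
\[
M_r=K_r-\int_0^r\sum_B\phi_{x,y}(\xi_u)\,\xi_u(x)(1-\xi_u(y))\,du
\]
is a martingale, and $\E M_t^2\le t\sum_B\|\phi_{x,y}\|_\infty^2/p(y-x)\le\sigma^2$.

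In the reversed process $\xi^*_u=\xi_{(t-u)-}$, the same jumps go from $y$ to $x$. They carry the same weights and occur at rate $p(y-x)\xi^*_u(y)(1-\xi^*_u(x))$. If $K^*_r$ is their total weight up to reversed time $r$, then
\[
M^*_r=K^*_r-\int_0^r\sum_B\phi_{x,y}(\xi^*_u)\,\xi^*_u(y)(1-\xi^*_u(x))\,du
\]
is a martingale for the filtration of $\xi^*$, and $\E(M^*_t)^2\le\sigma^2$.

For each $r\le t$, we have $K^*_t-K^*_{t-r}=K_r$ almost surely. Also $\xi(x)(1-\xi(y))-\xi(y)(1-\xi(x))=\xi(x)-\xi(y)$. Therefore
\[
\int_0^rV(\xi_u)\,du=M^*_t-M^*_{t-r}-M_r.
\]
Taking the supremum over rational $r$ and using Doob's inequality gives $\tn V_t\le\sigma+2\sigma+2\sigma$.
\end{proof}

\end{document}
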